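\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{nota}[defi]{Notations}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fin}{\hfill$\triangle$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Shortest loops with prescribed holonomy in\\ symmetric spaces of noncompact type}
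\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two minimization problems for curves in noncompact matrix groups. The first is Montgomery's isoholonomic problem in a symmetric space $G/K$ of noncompact type: to find the length $\ell(k)$ of the shortest loop with holonomy $k\in K$. We show that $\ell(k)^2$ is at least the minimum of $\|\Theta\|^2+\cE(\Theta)$ over the logarithms $\Theta$ of $k$, where $\cE$ is the value of the corresponding isoperimetric problem in the flat tangent space. Equality holds whenever the minimizing logarithm is unique, in particular on a neighborhood of the identity. For the cone of real positive definite matrices, the Siegel half space and the real hyperbolic space we solve the problem in closed form, in every dimension and for every holonomy. The second problem, posed by Martin and Neff, is to compute the distance between two rotations in $GL^+(n,\R)$ for the invariant Riemannian metrics of nonlinear elasticity. We give an exact formula and determine when $SO(n)$ is geodesically convex. Our main tool is a comparison between the projection of an elliptic orbit to the Lie algebra of $K$ and its quadratic approximation.
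\end{abstract}

\tableofcontents

\section{Introduction}

A curve of invertible real matrices $g(t)$, $t\in[0,1]$, with $g(0)=I$ is called horizontal if $g^{-1}\dot g$ is symmetric at all times. Such a curve may well end at a rotation $Q\in SO(n)$. This happens exactly when $g\,g^T$ is a loop in the cone of positive definite matrices, and $Q$ is then the holonomy of the loop. The same definitions make sense in any symmetric space $G/K$ of noncompact type, with Cartan decomposition $\fg=\fk\oplus\fp$. The isoholonomic problem, formulated by Montgomery \cite{Mon} for general connections, asks for the shortest loop with a given holonomy $k\in K$, that is, for
$$
\ell(k)=\min\Big\{\int_0^1\|g^{-1}\dot g\|\,dt\ :\ g^{-1}\dot g\in\fp\ ,\ g(0)=I\ ,\ g(1)=k\Big\}\ .
$$
In the hyperbolic plane the holonomy angle is the enclosed area $a$, and the answer is the isoperimetric relation $\ell^2=4\pi a+a^2$.

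The critical curves of this problem have long been known in closed form (see \cite{Br2,BCG,ABB}). The difficulty is to decide which of the infinitely many critical loops with holonomy $k$ is the shortest. For $SL(2,\R)$ the whole sub-Riemannian distance is known \cite{BR,BZ}. On the compact side, loops in complex Grassmannians were studied in \cite{Mon,TNH}, and S\"onnerborn \cite{Son} obtained an isoholonomic inequality that is sharp in large codimension. To our knowledge, no formula for $\ell$ was available for the positive definite cone or the hyperbolic space of arbitrary dimension.

The problem has a flat counterpart: to find the least squared length $\cE(\Theta)$ of a loop $x$ in the Euclidean space $\fp$ with prescribed area $\frac12\oint[x,dx]=\Theta\in\fk$. This is a distance problem in the tangent Carnot group, which Brockett solved in the free case (see \cite{Br1,RS}). It approximates the curved problem for small loops. Recently Bauer, Han and Yang \cite{BHY} gave error estimates for approximations of this kind on Lie groups, and formulas for the vertical distance in some tangent groups.

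A related question comes from nonlinear elasticity, where strain is measured with Riemannian metrics on $GL^+(n,\R)$ that are left invariant and right $O(n)$-invariant. These metrics depend on a shear modulus $\mu$, a couple modulus $\mu_c$ and a bulk modulus $\kappa$. Neff, Eidel and Martin \cite{NEM} computed the distance from a matrix to the set $SO(n)$. The distance between two given rotations is listed as an open problem in \cite[Section 5.4]{MN}, and \cite{NEM} asks whether shortest curves between rotations stay inside $SO(n)$.

Our main result (Theorem \ref{main}) is that curvature adds an explicit quadratic term to the flat problem. In every symmetric space of noncompact type,
$$
\ell(k)^2\ \geq\ \min\big\{\,\|\Theta\|^2+\cE(\Theta)\ :\ \Theta\in\fk\ ,\ e^\Theta=k\,\big\}\ ,
$$
and equality holds whenever the minimum is attained at a single $\Theta$. In particular $\ell(e^\Theta)^2=\|\Theta\|^2+\cE(\Theta)$ for all small $\Theta$, with no error term. For three families we prove equality for every holonomy and exhibit shortest loops. If the holonomy has rotation angles $\pi\geq\theta_1\geq\theta_2\geq\dots\geq0$, then
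$$
\ell^2=2\sum_j\theta_j\,(\theta_j+2\pi)\qquad\text{and}\qquad \ell^2=\sum_j\theta_j\,(\theta_j+4\pi j)\ ,
$$
the first formula for the positive definite cone and the Siegel half space, and the second for the real hyperbolic space. From the first formula we obtain the distance between any two rotations in $GL^+(n,\R)$. It follows that $SO(n)$ is geodesically convex if and only if $\mu_c\leq\mu$.

The proof compares two finite dimensional objects. Critical loops in $G/K$ are described by the projections to $\fk$ of certain elliptic adjoint orbits, and critical loops in $\fp$ by the quadratic approximations of these projections. We relate the two through the cobordism invariance of Duistermaat--Heckman measures, an idea due to Ginzburg, Guillemin and Karshon \cite{GGK,Kar}. For regular orbits of equal rank groups, the resulting identity of measures is a form of the Duflo--Heckman--Vergne formula \cite{DHV}. A precedent for an exact passage from a curved problem to a flat one is Klyachko's theorem on singular values of products and eigenvalues of sums (see \cite{Kly,AMW}).

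Section \ref{sec prelim} fixes the notation and lists the standard facts that we use. Section \ref{sec problems} states the two problems and gives a first reduction of each. In Section \ref{sec loops} we study the flat model, prove the main theorem and compute the shortest loops in the three families. Section \ref{sec rot} deals with the distance between rotations. The comparison theorem for orbits is proved in the Appendix (Section \ref{sec app}).

\section{Preliminaries}\label{sec prelim}

\subsection{Notation and conventions}

We write $\|X\|_2$ and $\|X\|_1$ for the Frobenius norm and the trace norm of a matrix. We put $\Ad(g)X=gXg^{-1}$ and $(\ad X)Y=[X,Y]$, and $a^+=\max\{a,0\}$ for $a\in\R$. We shall use the matrices
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad\text{and}\qquad D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ ,
$$
which satisfy $J^2=-I$, $D^2=I$ and $JD+DJ=0$.

Let $n\geq2$ and $r=\lfloor n/2\rfloor$. In a suitable orthonormal basis, every $Q\in SO(n)$ has the form
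\begin{equation}\label{normal form}
Q=\bigoplus_{j=1}^r e^{\theta_jJ}\qquad\text{with}\qquad \pi\geq\theta_1\geq\dots\geq\theta_r\geq0\ .
\end{equation}
We call $\theta_j=\theta_j(Q)$ the rotation angles of $Q$. When $n$ is odd, such direct sums are completed with a last diagonal entry, equal to $1$ in the group and to $0$ in the Lie algebra. All curves are Lipschitz and defined on $[0,1]$. The energy of a curve is the integral of its squared speed, so the least energy between two points is their squared distance.

\subsection{Symmetric spaces and holonomy}\label{sec framework}

Let $G\subset GL(N,\C)$ be a closed connected subgroup whose Lie algebra $\fg$ is stable under $X\mapsto X^*$. Write $\fg=\fk\oplus\fp$ and $Z=Z_\fk+Z_\fp$ for the decomposition into skew-Hermitian and Hermitian parts, and let $K=G\cap U(N)$. We say that $G$ is \emph{self-adjoint} if $(u,X)\mapsto u\,e^X$ is a diffeomorphism from $K\times\fp$ onto $G$. Then $K$ is compact and connected. We shall use three standard facts about such groups.
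\begin{enumerate}
\item[(G1)] The identity component of the centralizer of an element $c\in K$ is again self-adjoint. Indeed, by uniqueness of the polar decomposition, $u\,e^X$ commutes with $c$ if and only if $u$ and $X$ do.
\item[(G2)] Every compact subgroup of $G$ is conjugate in $G$ to a subgroup of $K$ (Cartan's fixed point theorem, see \cite{Hel}).
\item[(G3)] Let $\Lambda\in\fk$, let $L$ be its centralizer in $K$, and let $V=[\Lambda,\fp]$. Let $K\times_LV$ be the quotient of $K\times V$ by the action $(u,X)\cdot l=(ul,\Ad(l^{-1})X)$. Then $[u,X]\mapsto\Ad(u\,e^X)\Lambda$ is a diffeomorphism from $K\times_LV$ onto the orbit $\Ad(G)\Lambda$ (Mostow's decomposition, see \cite{Mos,HS}).
\end{enumerate}

From now on $G$ is a self-adjoint group with $[\fp,\fp]=\fk$. We fix an $\Ad(G)$-invariant real symmetric bilinear form $B$ on $\fg$ that is positive definite on $\fk$, negative definite on $\fp$, and satisfies $B(\fk,\fp)=0$. Then $\langle X,Y\rangle=-B(X,Y^*)$ is an $\Ad(K)$-invariant inner product, for which $\ad X$ is symmetric when $X\in\fp$. Its norm satisfies
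\begin{equation}\label{casimir}
B(Z,Z)=\|Z_\fk\|^2-\|Z_\fp\|^2\qquad\text{for every } Z\in\fg\ .
\end{equation}
The \emph{trace form} $B(X,Y)=-\operatorname{Re}\tr(XY)$ gives the Frobenius norm.

\begin{defi}\rm
A curve $g$ in $G$ with $g(0)=I$ is \emph{horizontal} if $g^{-1}\dot g\in\fp$ almost everywhere. Its speed is $\|g^{-1}\dot g\|$. If $g(1)=k\in K$, then $g(t)K$ is a loop in $G/K$ of the same length, and $k$ is its \emph{holonomy}. We denote by $\ell(k)$ the least length of a loop with holonomy $k$. \fin
\end{defi}

Every Riemannian symmetric space of noncompact type arises in this way. One takes for $G$ the identity component of the isometry group, in its adjoint representation, and for $B$ a combination of the Killing forms of the simple factors. Then $\Ad(k)|_\fp$ is the Levi-Civita parallel transport around the loop \cite{Hel}.

The setting also includes $G=GL^+(n,\R)$ with the trace form. Here $K=SO(n)$, and $gK\mapsto\Sigma=gg^T$ identifies $G/K$ with the positive definite cone, with speed $\frac12\|\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}\|_2$.

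\subsection{Minimizers in step two}\label{sec step two}

Consider a left invariant sub-Riemannian structure on a connected Lie group, and assume that it has step two: the horizontal vectors and their first brackets span the Lie algebra. We need the following results (see \cite[Chapters 3, 7 and 12]{ABB}).
\begin{enumerate}
\item[(S1)] The distance is finite and continuous, and any two points are joined by a curve of least energy.
\item[(S2)] Every curve of least energy is a normal geodesic, that is, it satisfies the Lagrange multiplier rule with a nonzero multiplier for the energy. This is a consequence of the Goh condition.
\end{enumerate}
Since $[\fp,\fp]=\fk$, both apply to $G$. If covectors are identified with elements of $\fg$ by means of $B$, the equations of normal geodesics in $G$ are $g^{-1}\dot g=Y_\fp$ and $\dot Y=[Y,Y_\fp]$. Their solutions with $g(0)=I$ are (see \cite{Br2,BCG,ABB})
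\begin{equation}\label{geod}
g_Z(t)=e^{-tZ}\,e^{tZ_\fk}\ ,\qquad Z\in\fg\ .
\end{equation}
Since $g_Z^{-1}\dot g_Z=-\Ad(e^{-tZ_\fk})Z_\fp$, the curve $g_Z$ is horizontal and has length $\|Z_\fp\|$.

\section{Two problems on shortest curves}\label{sec problems}

\subsection{Loops with prescribed holonomy}

The first problem is to compute $\ell(k)$ and to find a loop that attains it. By Section \ref{sec step two}, we have to minimize $\|Z_\fp\|$ over the solutions of $e^{-Z}e^{Z_\fk}=k$. We begin by sorting these solutions into adjoint orbits.

\begin{nota}\label{notas}
Given $\Lambda\in\fk$, let $H$ be the identity component of the centralizer of $e^\Lambda$ in $G$. By (G1) it is self-adjoint. We write $\fh=\fk_H\oplus\fp_H$ for its Lie algebra, and $K_H=K\cap H$. We put
$$
\cO=\Ad(H)\Lambda\ ,\qquad L=\{u\in K_H:\ \Ad(u)\Lambda=\Lambda\}\ ,\qquad V=[\Lambda,\fp_H]\ .
$$
Thus $V$ is the largest $\ad\Lambda$-invariant subspace of $\fp$ on which all the eigenvalues of $\ad\Lambda$ lie in $2\pi i\,(\Z\setminus\{0\})$. Let $\fl$ be the Lie algebra of $L$, and let $\Pi$ be the orthogonal projection onto $\fl$. We define the $L$-equivariant quadratic map
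$$
q:V\to\fl\ ,\qquad q(X)=\tfrac12\,\Pi\,[X,[X,\Lambda]]\ .
$$
Since $\Lambda\in\fl$ and $\ad X$ is symmetric,
\begin{equation}\label{q lambda}
2\,\langle q(X),\Lambda\rangle=\|[X,\Lambda]\|^2\qquad\text{for every } X\in V\ .
\end{equation}
All these objects depend on $\Lambda$. \fin
\end{nota}

\begin{pro}\label{curved}
With the Notations \ref{notas}:
\begin{enumerate}
\item Let $\Lambda\in\fk$ and $Z\in\cO$. Then $k=e^{-\Lambda}e^{Z_\fk}$ satisfies $\ell(k)^2\leq\|Z_\fk\|^2-\|\Lambda\|^2$.
\item For every $k\in K$ there exist $\Lambda\in\fk$ and $Z\in\cO$ such that $k=e^{-\Lambda}e^{Z_\fk}$ and $\ell(k)^2=\|Z_\fk\|^2-\|\Lambda\|^2$.
\end{enumerate}
\end{pro}

\begin{proof}
If $Z\in\cO$ then $e^Z=e^\Lambda$, because $H$ centralizes $e^\Lambda$. Also $B(Z,Z)=B(\Lambda,\Lambda)=\|\Lambda\|^2$. Hence $g_Z$ ends at $e^{-\Lambda}e^{Z_\fk}$ and, by Eq. \eqref{casimir}, its squared length is $\|Z_\fk\|^2-\|\Lambda\|^2$. This proves item 1.

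Given $k\in K$, let $g_Z$ be a shortest horizontal curve ending at $k$. Then $c=e^Z=e^{Z_\fk}k^{-1}$ belongs to $K$. Let $H$ be the identity component of the centralizer of $c$. The group $\{e^{tZ}:t\in\R\}$ lies in $H$. It is relatively compact, since it is contained in $\{e^{tZ}:0\leq t\leq1\}\,K$. By (G1) and (G2) we can write $Z=\Ad(h)\Lambda$ with $h\in H$ and $\Lambda\in\fk$. Then $e^\Lambda=h^{-1}c\,h=c$. So $H$ is the group attached to $\Lambda$, and $Z\in\cO$. The length of $g_Z$ was computed above.
\end{proof}

\subsection{The distance between two rotations}

Fix $\mu,\mu_c,\kappa>0$. Write a real $n\times n$ matrix as $X=S+W+\frac{\tr X}{n}\,I$, with $S$ symmetric and traceless and $W$ skew-symmetric. Following \cite{MN}, we consider the left invariant Riemannian metric on $GL^+(n,\R)$ given by
\begin{equation}\label{metric}
\|X\|_{\mu,\mu_c,\kappa}^2=\mu\,\|S\|_2^2+\mu_c\,\|W\|_2^2+\frac\kappa n\,(\tr X)^2\ ,
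\end{equation}
and we denote its distance by $\dist$. The second problem is to compute $\dist(Q_1,Q_2)$ for $Q_1,Q_2\in SO(n)$. By left invariance we may take $Q_1=I$. Let
$$
\delta(R,Q)=\min\{\|W\|_2:\ W^T=-W\ ,\ R\,e^W=Q\}
$$
be the intrinsic distance of $SO(n)$ for the Frobenius norm. The next result splits a rotation into a part produced by holonomy and a part produced by rigid motion.

\begin{pro}\label{splitting}
Let $\ell$ be the function attached to $GL^+(n,\R)$ with the trace form. For every $Q\in SO(n)$,
\begin{equation}\label{infconv}
\dist(I,Q)^2=\min_{R\in SO(n)}\big\{\mu\,\ell(R)^2+\mu_c\,\delta(R,Q)^2\big\}\ .
\end{equation}
If the minimum is attained only at $R=I$, then every shortest curve from $I$ to $Q$ lies in $SO(n)$.
\end{pro}

\begin{proof}
Let $\gamma$ be a curve from $I$ to $Q$, and write $\gamma^{-1}\dot\gamma=S+W+\tau I$ as above. Let $u$ be the curve in $SO(n)$ with $u(0)=I$ and $u^{-1}\dot u=W$. Put $g=(\det\gamma)^{-1/n}\,\gamma\,u^{-1}$. Then $g^{-1}\dot g=uSu^{-1}$, so $g$ is horizontal, and it ends at $R=Q\,u(1)^{-1}\in SO(n)$. The curve $Ru$ joins $R$ to $Q$ in $SO(n)$. Hence the energy of $\gamma$ is
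\begin{equation}\label{energy split}
\int_0^1\big(\mu\,\|S\|_2^2+\mu_c\,\|W\|_2^2+\kappa\,n\,\tau^2\big)\,dt\ \geq\ \mu\,\ell(R)^2+\mu_c\,\delta(R,Q)^2\ .
\end{equation}

Conversely, fix $R$ and let $g$ be a horizontal curve of least energy ending at $R$. Then $g^{-1}\dot g$ is traceless, since otherwise $(\det g)^{-1/n}g$ would have less energy. Let $W$ attain $\delta(R,Q)$. Then $\gamma(t)=g(t)\,e^{tW}$ ends at $Q$ and gives equality in Eq. \eqref{energy split}. This proves Eq. \eqref{infconv}.

Finally, suppose that $I$ is the only minimizer and that $\gamma$ has least energy. Then Eq. \eqref{energy split} is an equality with $R=I$. Since $\ell(I)=0$, this forces $S=0$ and $\tau=0$.
\end{proof}

\section{Shortest loops with prescribed holonomy}\label{sec loops}

In Section \ref{sec flat} we compare $\ell$ with a flat model, for an arbitrary $G$. In Section \ref{sec comp} we use the comparison to obtain closed formulas.

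\subsection{A flat model for $\ell$}\label{sec flat}

The \emph{area} of a closed curve $x$ in the vector space $\fp$ is
$$
\cA(x)=\frac12\int_0^1[x,\dot x]\,dt\ \in\ \fk\ .
$$
It does not change under translations of $x$. For $\Theta\in\fk$ we define
$$
\cE(\Theta)=\min\Big\{\int_0^1\|\dot x\|^2\,dt\ :\ x(0)=x(1)\ ,\ \cA(x)=\Theta\Big\}\ ,\qquad F(\Theta)=\|\Theta\|^2+\cE(\Theta)\ .
$$
Thus $\cE(\Theta)$ is the squared distance from the origin to $(0,\Theta)$ in the step two Carnot group $\fp\oplus\fk$, in which $\fk$ is central. By (S1), $\cE$ is finite and continuous. It is also $\Ad(K)$-invariant, and $\cE(s\Theta)=s\,\cE(\Theta)$ for $s\geq0$. The flat analogue of Proposition \ref{curved} reads as follows.

\begin{pro}\label{flat}
With the Notations \ref{notas}:
\begin{enumerate}
\item Let $\Lambda\in\fk$, $u\in K_H$ and $X\in V$. Put $A=\Ad(u)(\Lambda+q(X))$ and $\Theta=\Ad(u)\,q(X)$. Then
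$$
e^\Theta=e^{-\Lambda}e^A\qquad\text{and}\qquad F(\Theta)\leq\|A\|^2-\|\Lambda\|^2\ .
$$
\item For every $\Theta\in\fk$ there exist $\Lambda\in\fk$ and $X\in V$ such that $\Theta=q(X)$ and $F(\Theta)=\|\Lambda+\Theta\|^2-\|\Lambda\|^2$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $q(X)$ commutes with $\Lambda$ and $u$ commutes with $e^\Lambda$, we have $e^A=e^\Lambda e^\Theta$. The curve
\begin{equation}\label{flat loop}
x(t)=\Ad(e^{-t\Lambda})X
\end{equation}
is closed, and $\dot x=\Ad(e^{-t\Lambda})[X,\Lambda]$. On $\fk_H$ the orthogonal maps $\Ad(e^{-t\Lambda})$ have period $1$, so their mean over $[0,1]$ is $\Pi$. Therefore $\cA(x)=q(X)$. By Eq. \eqref{q lambda}, the energy of $x$ is $2\langle q(X),\Lambda\rangle$. Hence
\begin{equation}\label{F bound}
F(\Theta)=F(q(X))\leq\|q(X)\|^2+2\,\langle q(X),\Lambda\rangle=\|A\|^2-\|\Lambda\|^2\ .
\end{equation}

For item 2, let $x$ attain $\cE(\Theta)$. By (S2) it satisfies the Euler--Lagrange equation $\ddot x=-[\Lambda,\dot x]$ for some multiplier $\Lambda\in\fk$. So $\dot x(t)=\Ad(e^{-t\Lambda})\,\dot x(0)$. Decompose $\dot x(0)$ into complex eigenvectors of $\ad\Lambda$. Since $\int_0^1\dot x\,dt=0$, only eigenvalues in $2\pi i\,(\Z\setminus\{0\})$ occur, that is, $\dot x(0)\in V$. As $\ad\Lambda$ is invertible on $V$, a translate of $x$ has the form \eqref{flat loop} with $X\in V$. Then $\Theta=q(X)$, and Eq. \eqref{F bound} is an equality for $u=I$.
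\end{proof}

Propositions \ref{curved} and \ref{flat} involve the same holonomy $e^{-\Lambda}e^A$ and the same cost $\|A\|^2-\|\Lambda\|^2$. They differ only in the range of $A$. This is the projection of $\cO$ to $\fk$ in the curved problem, and the set $\Ad(K_H)(\Lambda+q(V))$ in the flat one. The following theorem compares the two ranges. We postpone its proof to the Appendix.

\begin{teo}\label{orbits}
Let $\Lambda\in\fk$ and consider the Notations \ref{notas}.
\begin{enumerate}
\item For every $Z\in\cO$ there exist $u\in K_H$ and $X\in V$ with $Z_\fk=\Ad(u)(\Lambda+q(X))$.
\item Let $A\in\Lambda+q(V)$. Assume that $u\in L$ for every pair $(u,X)\in K_H\times V$ such that $\Ad(u)(\Lambda+q(X))=A$. Then $A=Z_\fk$ for some $Z\in\cO$.
\end{enumerate}
\end{teo}

Every $k\in K$ has a logarithm in $\fk$, because $K$ is compact and connected. Since $F$ is continuous and $F(\Theta)\geq\|\Theta\|^2$, the minimum in the next statement is attained.

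\begin{teo}\label{main}
Let $G$ be as in Section \ref{sec framework}, let $k\in K$, and put
$$
\Phi(k)=\min\big\{\,\|\Theta\|^2+\cE(\Theta)\ :\ \Theta\in\fk\ ,\ e^\Theta=k\,\big\}\ .
$$
Then:
\begin{enumerate}
\item $\ell(k)^2\geq\Phi(k)$.
\item If the minimum is attained at a unique $\Theta$, then $\ell(k)^2=\Phi(k)$.
\end{enumerate}
\end{teo}

\begin{proof}
Take $\Lambda$ and $Z\in\cO$ as in item 2 of Proposition \ref{curved}. By Theorem \ref{orbits}, $Z_\fk=\Ad(u)(\Lambda+q(X))$ for some $u\in K_H$ and $X\in V$. By Proposition \ref{flat}, $\Theta=\Ad(u)\,q(X)$ satisfies
$$
e^\Theta=e^{-\Lambda}e^{Z_\fk}=k\qquad\text{and}\qquad F(\Theta)\leq\|Z_\fk\|^2-\|\Lambda\|^2=\ell(k)^2\ .
$$
This proves item 1.

Now let $\Theta$ be the unique minimizer. Choose $\Lambda$ for $\Theta$ as in item 2 of Proposition \ref{flat}, and put $A=\Lambda+\Theta\in\Lambda+q(V)$. Then
$$
e^{-\Lambda}e^A=k\qquad\text{and}\qquad\|A\|^2-\|\Lambda\|^2=\Phi(k)\ .
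$$
Suppose that $A=\Ad(u)(\Lambda+q(X))$ with $u\in K_H$ and $X\in V$. By item 1 of Proposition \ref{flat}, $\Theta'=\Ad(u)\,q(X)$ is a logarithm of $k$ with $F(\Theta')\leq\Phi(k)$. By uniqueness $\Theta'=\Theta$. Therefore $\Ad(u)\Lambda=A-\Theta=\Lambda$, that is, $u\in L$. So item 2 of Theorem \ref{orbits} gives $Z\in\cO$ with $Z_\fk=A$. By item 1 of Proposition \ref{curved}, $\ell(k)^2\leq\|A\|^2-\|\Lambda\|^2=\Phi(k)$.
\end{proof}

\begin{cor}\label{local}
Let $\rho>0$ be such that the exponential map is injective on $\{\Theta\in\fk:\|\Theta\|<\rho\}$. If $\|\Theta\|^2+\cE(\Theta)<\rho^2$, then
$$
\ell(e^\Theta)^2=\|\Theta\|^2+\cE(\Theta)\ .
$$
In particular, for each $\Theta\in\fk$ we have $\ell(e^{s\Theta})^2=s\,\cE(\Theta)+s^2\,\|\Theta\|^2$ for all sufficiently small $s\geq0$.
\end{cor}

\begin{proof}
We have $\|\Theta\|<\rho$. So any other logarithm $\Theta'$ of $e^\Theta$ satisfies $F(\Theta')\geq\|\Theta'\|^2\geq\rho^2>F(\Theta)$, and item 2 of Theorem \ref{main} applies.
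\end{proof}

\begin{rem}
When several logarithms of $k$ minimize $F$, we have proved only the inequality $\ell(k)^2\geq\Phi(k)$ for a general $G$. Nor do we give a closed formula for $\cE$ in general. Both limitations disappear in the families treated next. \fin
\end{rem}

\subsection{Computation of the shortest loops}\label{sec comp}

We start with a bound that holds for every $G$ and whose constants do not depend on the dimension.

\begin{cor}\label{universal}
Let $B$ be the trace form, and let $k\in K$ have eigenvalues $e^{i\phi_1},\dots,e^{i\phi_N}$ with $|\phi_j|\leq\pi$. Then
$$
\ell(k)^2\ \geq\ \sum_{j=1}^N|\phi_j|\,\big(|\phi_j|+2\pi\big)\ .
$$
\end{cor}

\begin{proof}
Expand a closed curve of Hermitian matrices as $x=\sum_{m\in\Z}c_m\,e^{2\pi imt}$, where $c_{-m}=c_m^*$. Then
$$
\cA(x)=-2\pi i\sum_{m\geq1}m\,[c_m,c_m^*]\qquad\text{and}\qquad\int_0^1\|\dot x\|_2^2\,dt=8\pi^2\sum_{m\geq1}m^2\,\|c_m\|_2^2\ .
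$$
Since $\|[c,c^*]\|_1\leq2\|c\|_2^2$, we get $\cE(\Theta)\geq2\pi\|\Theta\|_1$. Thus $F(\Theta)\geq\|\Theta\|_2^2+2\pi\|\Theta\|_1$. The eigenvalues of a logarithm of $k$ are $i(\phi_j+2\pi m_j)$ with $m_j\in\Z$, and $|\phi_j+2\pi m_j|\geq|\phi_j|$. The claim now follows from Theorem \ref{main}.
\end{proof}

This bound is attained for the positive definite cone and for the Siegel half space $Sp(2r,\R)/U(r)$.

\begin{teo}\label{cone}
Let $G$ be $GL^+(n,\R)$, $SL(n,\R)$ or, when $n=2r$, the symplectic group $Sp(2r,\R)$, with the trace form. Let $Q\in K\subset SO(n)$ have rotation angles $\theta_1,\dots,\theta_r$. Then:
\begin{enumerate}
\item $\displaystyle\ell(Q)^2=2\sum_{j=1}^r\theta_j\,(\theta_j+2\pi)$.
\item Choose the basis in Eq. \eqref{normal form}, with planes that are complex lines in the symplectic case. Then a shortest horizontal curve ending at $Q$ is $g_Z$, where
$$
Z=\bigoplus_{j=1}^r Z_j\ ,\qquad Z_j=(\pi+\theta_j)\,J+\sqrt{\theta_j(\theta_j+2\pi)}\ D\ .
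$$
\end{enumerate}
\end{teo}

\begin{proof}
The lower bound is Corollary \ref{universal}. In the symplectic case $K=U(r)$, so the planes can be taken to be complex eigenlines of $Q$. The corresponding copy of $SL(2,\R)^r$ is contained in $G$ in all three cases, and hence $Z\in\fg$. We have
$$
Z_j^2=\big(\theta_j(\theta_j+2\pi)-(\pi+\theta_j)^2\big)\,I=-\pi^2I\ .
$$
Therefore $e^{-Z_j}=-I$ and $e^{-Z_j}e^{(\pi+\theta_j)J}=e^{\theta_jJ}$. So $g_Z(1)=Q$, and the squared length of $g_Z$ is $\|Z_\fp\|_2^2=2\sum_j\theta_j(\theta_j+2\pi)$.
\end{proof}

Ballantine \cite{Bal} showed that every rotation is a product of five positive definite matrices. Abdelgalil and Georgiou \cite{AG} discuss how the conditioning of the factors improves when more of them are allowed. Theorem \ref{cone} gives the exact amount of strain that such a product needs.

\begin{cor}
For $Q\in SO(n)$, the infimum of $\sum_{i=1}^m\|\log P_i\|_2$ over all $m$ and all factorizations $Q=P_1\cdots P_m$ into real positive definite matrices equals $\big(2\sum_j\theta_j(\theta_j+2\pi)\big)^{1/2}$.
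\end{cor}

\begin{proof}
A factorization amounts to a horizontal curve ending at $Q$ with piecewise constant $g^{-1}\dot g$, and the sum is its length. So the infimum is at least $\ell(Q)$. Conversely, approximate $g_Z^{-1}\dot g_Z$ uniformly by step functions. This gives products that tend to $Q$, with sums that tend to $\ell(Q)$. By the Chow--Rashevskii theorem \cite[Chapter 3]{ABB}, for each $\varepsilon>0$ the products with sum less than $\varepsilon$ form a neighborhood of $I$. Hence the error in the endpoint can be corrected at an arbitrarily small cost.
\end{proof}

We turn to the real hyperbolic space of dimension $n$ and curvature $-1$. Here $G=SO_0(n,1)$, $K=SO(n)$ and $B(X,Y)=-\frac12\tr(XY)$. The elements of $\fg$ are
$$
Z=\begin{pmatrix}A&v\\v^T&0\end{pmatrix}\ ,\qquad A^T=-A\ ,\quad v\in\R^n\ ,
$$
and $\|Z_\fp\|$ is the Euclidean norm of $v$. Under the identification $\fp=\R^n$, the bracket is $[v,w]=vw^T-wv^T$. So the flat model is the free Carnot group of step two. If $\Theta$ is orthogonally similar to $\bigoplus_j\vartheta_jJ$ with $\vartheta_1\geq\dots\geq\vartheta_r\geq0$, then $\|\Theta\|^2=\sum_j\vartheta_j^2$, and Brockett's formula (see \cite{Br1,RS}) states that
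\begin{equation}\label{brockett}
\cE(\Theta)=4\pi\sum_{j=1}^r j\,\vartheta_j\ .
\end{equation}

\begin{teo}\label{hyperbolic}
Let $Q\in SO(n)$ have rotation angles $\theta_1\geq\dots\geq\theta_r$. In the hyperbolic space of dimension $n$ and curvature $-1$:
\begin{enumerate}
\item $\displaystyle\ell(Q)^2=\sum_{j=1}^r\theta_j\,(\theta_j+4\pi j)$.
\item Put $b_j=2\pi j$ and $a_j=b_j+\theta_j$. In the basis of Eq. \eqref{normal form}, a shortest horizontal curve ending at $Q$ is $g_Z$, where $A=\bigoplus_ja_jJ$, $v=(p_1,0,p_2,0,\dots)$ and
$$
p_j^2=(a_j^2-b_j^2)\prod_{i\neq j}\frac{b_i^2-a_j^2}{a_i^2-a_j^2}\ .
$$
\end{enumerate}
\end{teo}

\begin{proof}
Let $\Theta$ be a logarithm of $Q$, with parameters $\vartheta_j$ as above. The angles of $Q$ are the distances from the $\vartheta_j$ to $2\pi\Z$, in some order. Since decreasing rearrangement preserves entrywise inequalities, $\vartheta_j\geq\theta_j$ for every $j$. Hence Theorem \ref{main} and Eq. \eqref{brockett} give $\ell(Q)^2\geq\sum_j\theta_j(\theta_j+4\pi j)$.

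Since $b_1\leq a_1<b_2\leq a_2<\dots$, the numbers $p_j^2$ are nonnegative. They are the coefficients of the partial fraction expansion
\begin{equation}\label{fractions}
\prod_{j=1}^r\frac{z^2+b_j^2}{z^2+a_j^2}=1-\sum_{j=1}^r\frac{p_j^2}{z^2+a_j^2}\ .
\end{equation}
If $n$ is odd, the $n$-th row and column of $Z$ vanish, so we may assume that $n=2r$. Taking a Schur complement and using Eq. \eqref{fractions},
$$
\det(zI-Z)=\det(zI-A)\,\big(z-v^T(zI-A)^{-1}v\big)=z\prod_{j=1}^r(z^2+b_j^2)\ .
$$
Thus $Z$ has simple eigenvalues, all of them in $2\pi i\Z$. So $e^Z=I$ and $g_Z(1)=e^A=Q$. Comparing the coefficients of $z^{-2}$ in Eq. \eqref{fractions}, we get $\|v\|^2=\sum_j(a_j^2-b_j^2)=\sum_j\theta_j(\theta_j+4\pi j)$.
\end{proof}

\begin{rem}
For $n=2$ both theorems reduce to the isoperimetric inequality of the hyperbolic plane. In higher dimensions the two kinds of loops differ. The loop of Theorem \ref{cone} runs once, simultaneously, around circles in $r$ orthogonal hyperbolic planes. The loop of Theorem \ref{hyperbolic} is a closed helix with frequencies $1,2,\dots,r$ when all the angles are nonzero. \fin
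\end{rem}

\section{The distance between two rotations}\label{sec rot}

\subsection{A scalar model for $\dist$}

By Theorem \ref{cone}, the first term in Eq. \eqref{infconv} depends only on the angles of $R$. The second is controlled by a well known inequality of Hoffman--Wielandt type, whose short proof we include.

\begin{lem}\label{angles}
For $R,Q\in SO(n)$ we have $\delta(R,Q)^2\geq2\sum_{j=1}^r\big(\theta_j(R)-\theta_j(Q)\big)^2$.
\end{lem}

\begin{proof}
Let $Q=R\,e^W$ with $W^T=-W$. The analytic curve of unitary matrices $R\,e^{tW}$ has analytic eigenvalues $e^{i\phi_j(t)}$ and an analytic orthonormal basis of eigenvectors \cite[Chapter II]{Kato}. The derivatives $i\dot\phi_j(t)$ are the diagonal entries of $W$ in this basis. So $\phi(t)\in\R^n$ moves with Euclidean speed at most $\|W\|_2$.

Replace each entry of $\phi$ by its distance to $2\pi\Z$, and arrange the entries in decreasing order. Both operations are $1$-Lipschitz. The resulting vector lists each rotation angle of $R\,e^{tW}$ twice, followed by $0$ if $n$ is odd. Comparing $t=0$ with $t=1$ gives the claim.
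\end{proof}

We are led to the scalar function
\begin{equation}\label{scalar}
\psi_\theta(\alpha)=\mu\,\alpha(\alpha+2\pi)+\mu_c\,(\theta-\alpha)^2=(\mu+\mu_c)\,\alpha^2-2(\mu_c\theta-\mu\pi)\,\alpha+\mu_c\theta^2\ .
\end{equation}
For $\theta\in[0,\pi]$, its only minimizer on $[0,\infty)$ is
$$
\alpha(\theta)=\frac{(\mu_c\theta-\mu\pi)^+}{\mu+\mu_c}\ \in\ [0,\theta]\ .
$$

\subsection{Computation of the distance}

\begin{teo}\label{rotations}
Consider the metric \eqref{metric} on $GL^+(n,\R)$. Let $Q_1,Q_2\in SO(n)$, and let $\theta_1\geq\dots\geq\theta_r$ be the rotation angles of $Q_1^TQ_2$. Then:
\begin{enumerate}
\item $\displaystyle\dist(Q_1,Q_2)^2=2\mu_c\sum_{j=1}^r\theta_j^2-\frac{2}{\mu+\mu_c}\sum_{j=1}^r\big((\mu_c\theta_j-\mu\pi)^+\big)^2$.
\item If $\mu_c\theta_1\leq\mu\pi$, then every shortest curve from $Q_1$ to $Q_2$ lies in $SO(n)$. Otherwise none does.
\end{enumerate}
\end{teo}

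\begin{proof}
We may assume that $Q_1=I$ and $Q_2=Q$. By Theorem \ref{cone} and Lemma \ref{angles}, every $R\in SO(n)$ satisfies
$$
\mu\,\ell(R)^2+\mu_c\,\delta(R,Q)^2\ \geq\ 2\sum_{j=1}^r\psi_{\theta_j}\big(\theta_j(R)\big)\ \geq\ 2\sum_{j=1}^r\psi_{\theta_j}\big(\alpha(\theta_j)\big)\ .
$$
Equality holds throughout for $R=\bigoplus_je^{\alpha(\theta_j)J}$, in the basis of Eq. \eqref{normal form}. Item 1 follows from Proposition \ref{splitting} and Eq. \eqref{scalar}.

If $\mu_c\theta_1\leq\mu\pi$, all the $\alpha(\theta_j)$ vanish. Then $R=I$ is the only minimizer, and Proposition \ref{splitting} applies. Otherwise $\dist(I,Q)^2<2\mu_c\sum_j\theta_j^2=\mu_c\,\delta(I,Q)^2$, so no curve in $SO(n)$ is shortest.
\end{proof}

Since $\theta_1$ takes every value in $[0,\pi]$, we obtain the answer to the question raised in \cite{NEM}.

\begin{cor}
For $n\geq2$, the subgroup $SO(n)$ is geodesically convex in $GL^+(n,\R)$ if and only if $\mu_c\leq\mu$. In particular it is convex for the left invariant Frobenius metric, which is the borderline case. \qed
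\end{cor}

\section{Appendix: projections of elliptic orbits}\label{sec app}

Here we prove Theorem \ref{orbits}. We realize the two ranges in its statement as the images of two moment maps on one manifold, and show that these maps have the same Duistermaat--Heckman measure. The argument follows the cobordism method of \cite{GGK,Kar}, and the form $\omega_0$ below is Sternberg's minimal coupling form \cite{Ste}. Item 1 of the theorem is close to Sjamaar's description of moment polyhedra by local cones \cite{Sja}. We give a direct proof of both items, since we need them for singular $\Lambda$ and without any assumption on the rank of $H$.

Fix $\Lambda\in\fk$, keep the Notations \ref{notas}, and let $M=K_H\times_LV$. By (G3) applied to $H$, the map $[u,X]\mapsto\Ad(u\,e^X)\Lambda$ identifies $M$ with $\cO$. If $M$ is a point there is nothing to prove, so we assume that $\dim M=2m>0$. In particular $\Lambda\neq0$. Define $\Psi_0,\Psi_1:M\to\fk_H$ by
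$$
\Psi_0[u,X]=\Ad(u)\big(\Lambda+q(X)\big)\ ,\qquad
\Psi_1[u,X]=\big(\Ad(u\,e^X)\Lambda\big)_\fk=\Ad(u)\cosh(\ad X)\,\Lambda\ ,
$$
and put $\Psi_s=(1-s)\Psi_0+s\Psi_1$.

\begin{lem}\label{proper}
The map $[0,1]\times M\to\fk_H$, $(s,p)\mapsto\Psi_s(p)$, is proper.
\end{lem}

\begin{proof}
Since $\ad X$ is symmetric, $\langle\cosh(\ad X)\Lambda,\Lambda\rangle\geq\|\Lambda\|^2+\frac12\|[X,\Lambda]\|^2$. Together with Eq. \eqref{q lambda}, this gives
$$
\|\Lambda\|\ \|\Psi_s[u,X]\|\ \geq\ \big\langle\Psi_s[u,X],\Ad(u)\Lambda\big\rangle\ \geq\ \|\Lambda\|^2+\tfrac12\,\|[X,\Lambda]\|^2\ .
$$
The claim follows because $\ad\Lambda$ is injective on $V$ and $K_H$ is compact.
\end{proof}

On $K_H\times V$ we consider the one-forms
$$
\alpha_0=B\big(\Lambda+q(X),\,u^{-1}du\big)-\tfrac12\,B\big(\Lambda,[X,dX]\big)\ ,\qquad
\alpha_1=B\big(\Lambda,\,h^{-1}dh\big)\quad\text{with } h=u\,e^X\ ,
$$
and $\alpha_s=(1-s)\alpha_0+s\alpha_1$. They are invariant under the left action of $K_H$ and under the right action of $L$.

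For $\eta\in\fl$, the generator of the right action is $(u\eta,[X,\eta])$. On it $\alpha_1$ takes the constant value $B(\Lambda,\eta)$. So does $\alpha_0$, because the invariance of $B$ gives
$$
B(q(X),\eta)=\tfrac12\,B\big([X,[X,\Lambda]],\eta\big)=\tfrac12\,B\big(\Lambda,[X,[X,\eta]]\big)\ .
$$
By Cartan's formula, the forms $\beta=\alpha_1-\alpha_0$ and $\omega_s=-d\alpha_s$ are therefore basic, and we regard them as forms on $M$.

For $\xi\in\fk_H$, the value of $\alpha_s$ on the generator of the left action is $\langle\Psi_s,\xi\rangle$. Let $\xi_M$ be the induced vector field on $M$. Using Cartan's formula again, we obtain
\begin{equation}\label{moment}
d\omega_s=0\ ,\qquad\iota_{\xi_M}\omega_s=d\langle\Psi_s,\xi\rangle\ ,\qquad\partial_s\omega_s=-d\beta\ ,\qquad\langle\partial_s\Psi_s,\xi\rangle=\beta(\xi_M)\ .
\end{equation}
The form $\omega_1$ is the Kirillov--Kostant--Souriau form of $\cO$. It is symplectic, because $B$ is nondegenerate on $\fh$. We orient $M$ by $\omega_1^m$. The form $\omega_0$ may be degenerate at some points.

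\begin{lem}\label{DH}
For every $f\in C_c^\infty(\fk_H)$,
$$
\int_M(f\circ\Psi_0)\ \omega_0^m=\int_M(f\circ\Psi_1)\ \omega_1^m\ .
$$
\end{lem}

\begin{proof}
By Lemma \ref{proper}, the functions $f_s=f\circ\Psi_s$ are supported in a common compact set. Fix $s$, and let $w$ be the vector field whose value at $p$ is $\xi_M(p)$ with $\xi=\nabla f(\Psi_s(p))$. By Eq. \eqref{moment}, $df_s=\iota_w\omega_s$ and $\partial_sf_s=\beta(w)$.

The form $\beta\wedge\omega_s^m$ vanishes, since it has degree $2m+1$. Contracting it with $w$ gives
$$
\beta(w)\,\omega_s^m=m\,\beta\wedge df_s\wedge\omega_s^{m-1}\ .
$$
Therefore
$$
\partial_s\big(f_s\,\omega_s^m\big)=-m\,df_s\wedge\beta\wedge\omega_s^{m-1}-m\,f_s\,d\beta\wedge\omega_s^{m-1}=-m\,d\big(f_s\,\beta\wedge\omega_s^{m-1}\big)\ .
$$
By Stokes' theorem, $\int_Mf_s\,\omega_s^m$ does not depend on $s$.
\end{proof}

In terms of $\Psi_0$ and $\Psi_1$, the statement that remains to be proved is the following.

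\medskip\noindent
{\bf Theorem \ref{orbits}.} {\it
\begin{enumerate}
\item $\Psi_1(M)\subset\Psi_0(M)$.
\item Let $A\in\Lambda+q(V)$, and assume that $\Psi_0[u,X]=A$ implies $u\in L$. Then $A\in\Psi_1(M)$.
\end{enumerate}}

\begin{proof}
By Lemma \ref{proper}, $\Psi_0$ and $\Psi_1$ are closed maps. Suppose that $A\in\Psi_1(M)\setminus\Psi_0(M)$. Choose $f\geq0$ in $C_c^\infty(\fk_H)$ with $f(A)>0$ and with support disjoint from $\Psi_0(M)$. Then the left side in Lemma \ref{DH} is zero and the right side is positive. This contradiction proves item 1.

Let $A$ be as in item 2. By hypothesis,
$$
\Psi_0^{-1}(A)=\big\{[I,X]:\ X\in V\ ,\ \Lambda+q(X)=A\big\}\neq\emptyset\ .
$$
If $\xi\in\fk_H$ commutes with $A$, then $e^{t\xi}$ fixes $A$. The hypothesis gives $e^{t\xi}\in L$ for all $t$, so $\xi\in\fl$. Let $\fm$ be the orthogonal complement of $\fl$ in $\fk_H$. Since $A\in\fl$, the map $\ad A$ preserves $\fm$, and we have just shown that it is invertible there.

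The quotient map $K_H\times V\to M$ identifies the tangent space at $[I,X]$ with $\fm\oplus V$. This identification is continuous in $X$, and $V$ is connected. Hence the orientation that it induces on $\fm\oplus V$ does not depend on $X$. As $dq$ takes values in $\fl$, which is $B$-orthogonal to $\fm$, the definition of $\alpha_0$ gives
$$
\omega_0\big((\xi,Y),(\xi',Y')\big)=B\big(\Lambda+q(X),[\xi,\xi']\big)+B\big(\Lambda,[Y,Y']\big)
$$
at $[I,X]$, for $\xi,\xi'\in\fm$ and $Y,Y'\in V$.

At all points of $\Psi_0^{-1}(A)$ this is one and the same bilinear form, namely $B([A,\xi],\xi')+B([\Lambda,Y],Y')$. It is nondegenerate, because $\ad A$ is invertible on $\fm$ and $\ad\Lambda$ is invertible on $V$. So the continuous function $\omega_0^m/\omega_1^m$ is nonzero and has constant sign on $\Psi_0^{-1}(A)$. Since $\Psi_0$ is a closed map, the same holds on $\Psi_0^{-1}(U)$ for every sufficiently small neighborhood $U$ of $A$.

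Take $f\geq0$ in $C_c^\infty(U)$ with $f(A)>0$. The left side in Lemma \ref{DH} is then nonzero, so $\Psi_1(M)$ meets $U$. As $U$ is arbitrarily small and $\Psi_1(M)$ is closed, we conclude that $A\in\Psi_1(M)$.
\end{proof}

\end{document}
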